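\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\numberwithin{equation}{section}

\title[Embedding into synchronized shifts]{A Krieger Embedding Theorem for Synchronized Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcus, Meyerovitch and Wu extended Krieger's embedding theorem to near Markov sofic targets. We give necessary and sufficient conditions for embedding a subshift into an arbitrary synchronized shift, sofic or not. Outside the sofic class a new obstruction appears: one must count connecting orbits as well as periodic orbits. When the target has finitely many non-synchronizing points, the conditions are explicit and, under an effectiveness assumption, decidable for irreducible sofic sources. As applications, we determine which systems embed into a mixing $S$-gap shift and which embed into a pseudo-Anosov homeomorphism.
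\end{abstract}

\maketitle

\section{Introduction}

Write $h(X)$ for the topological entropy of a subshift $X$, and $q_n(X)$ for the number of its points of least period $n$. When the target is a mixing shift of finite type (SFT), these invariants settle the problem of proper embedding.

\begin{theorem}[Krieger \cite{Kr1}]\label{krieger}
A subshift $Z$ embeds into a mixing SFT $Y$ of larger entropy exactly when $q_n(Z)\le q_n(Y)$ for every $n$.
\end{theorem}

The statement fails for mixing sofic targets \cite{B}. Marcus, Meyerovitch and Wu \cite[Theorem 7]{MMW} found the correct conditions for \emph{near Markov} targets, the images of irreducible SFTs under codes that are one-to-one off a finite set. Besides entropy, periodic points and a period condition, they require a \emph{blowup} of $Z$ at the finitely many points that are sent to the exceptional set. They also show that their conditions are decidable when $Z$ is irreducible sofic and of smaller entropy \cite[Theorem 26]{MMW}.

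Here the target is any \emph{synchronized} shift \cite{BH}, that is, any irreducible subshift with a synchronizing word. This uncountable class contains the irreducible sofic shifts, the $S$-gap shifts and the subshifts with specification \cite{Be}. In general there is no SFT cover to which the problem can be lifted, and conditions of the kind used in \cite{MMW} are no longer enough, as the following example shows.

For an infinite set $S$ of nonnegative integers, the \emph{$S$-gap shift} $X(S)$ consists of the binary sequences in which the number of $0$'s between consecutive $1$'s always lies in $S$. Let $Z_{S,m}\subseteq\{0,1,2\}^\ZZ$ consist of the sequences in which the number of $0$'s between consecutive nonzero symbols lies in $S\cap[m,\infty)$. Take $S$ to be the set of non-squares. For large $m$, the pair $Z_{S,m}$, $X(S)$ satisfies Krieger's conditions. Long runs of $0$'s cause no difficulty either, since changing $2$ to $1$ maps $Z_{S,m}$ into $X(S)$. Yet there is no embedding. It would have to fix $0^\infty$, the only fixed point of $X(S)$. For $j=1,2$ it would therefore send $0^\infty j0^\infty$ to a point with a first and a last $1$, say at distance $\ell_j$. The image of $0^\infty j0^nj0^\infty$ then shows that
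\begin{equation}\label{translate}
n-\ell_j\in S\quad\text{for all large }n\in S.
\end{equation}
For the non-squares this forces $\ell_1=\ell_2=0$, so two different orbits are sent to the orbit of $0^\infty10^\infty$.

We show that counting obstructions of this type are the only new ones. Theorem~\ref{main} characterizes the subshifts that embed into an infinite synchronized shift $Y$, with no further hypothesis. It says that a partial code, which writes only the long stretches of the image that avoid a fixed set of synchronizing words, can be completed to an embedding as soon as the evident inequalities hold. Let $\partial Y$ be the set of points containing no synchronizing word. If $h(\partial Y)<h(Y)$, as for all shifts with specification, the inequalities concern just entropy, periodic orbits and connecting orbits (Theorem~\ref{gap}). If $\partial Y$ is finite, the partial code reduces to locally constant functions on the entrances to and exits from finitely many periodic orbits (Theorem~\ref{finite}). In that case we also extend the decidability theorem of \cite{MMW} (Theorem~\ref{decide}). We make no decidability claim when $\partial Y$ is infinite.

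For gap shifts the result reads as follows; the proof closes Section~\ref{sec:finite}. Let $N_S(\ell)$ be the number of ways to write $\ell$ as an ordered sum of terms $n+1$ with $n\in S$. In particular $N_S(0)=1$, and $N_S(\ell)=0$ for $\ell<0$.

\begin{proposition}\label{sgap}
Let $Y=X(S)$, where $S$ is infinite and $\gcd\{n+1:n\in S\}=1$. A subshift $Z$ embeds into $Y$ if and only if one of the following holds.
\begin{enumerate}
\item $Z$ is conjugate to $Y$.
\item $h(Z)<h(Y)$, $q_1(Z)<q_1(Y)$, and $q_n(Z)\le q_n(Y)$ for all $n\ge2$.
\item $h(Z)<h(Y)$, $q_n(Z)\le q_n(Y)$ for all $n$, and there are a fixed point $e^\infty\in Z$ and continuous functions $d^+,d^-:Z\to\ZZ$ such that:
\begin{enumerate}
\item[(i)] if $a<b$ are consecutive positions at which $z\in Z$ differs from $e$, and $b-a$ is sufficiently large, then
\[
\bigl(b+d^-(\sigma^bz)\bigr)-\bigl(a+d^+(\sigma^az)\bigr)-1\in S;
\]
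\item[(ii)] for each $\ell\in\ZZ$, at most $N_S(\ell)$ orbits consist of points $z$ that differ from $e$ at a first position $i$ and a last position $j$, with
\[
\bigl(j+d^+(\sigma^jz)\bigr)-\bigl(i+d^-(\sigma^iz)\bigr)=\ell.
\]
\end{enumerate}
\end{enumerate}
The statement remains true for all $Z$ with \textup{(ii)} deleted if and only if $Y$ is sofic.
\end{proposition}

The theorem also reaches targets that are not symbolic. Like a near Markov shift, a pseudo-Anosov homeomorphism has local product structure off a finite set. Theorem~\ref{pA} describes all of its closed invariant sets up to conjugacy.

Earlier embedding theorems for sofic targets, under extra conditions on the source, the target or the embedding, are due to Boyle \cite{B}, Thomsen \cite{T1}, MacDonald \cite{Mac}, Marcus, Meyerovitch, Thomsen and Wu \cite{MMTW}, and Krieger \cite{Kr3}. Our entrance and exit functions generalize those of \cite[Proposition 8]{MMW}. Orbits connecting periodic orbits appear in Krieger's criterion for the existence of a code between sofic shifts \cite{Kr2}. For the related problem of embedding into locally compact Markov shifts, see Fiebig and Fiebig \cite{FF}.

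Section~\ref{sec:prelim} collects background. Section~\ref{sec:main} proves the general theorems, and Section~\ref{sec:finite} specializes them to finite $\partial Y$. Section~\ref{sec:pA} treats pseudo-Anosov homeomorphisms, and Section~\ref{sec:decide} treats decidability.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{LM}. A subshift $X$ has alphabet $\A_X$ and language $\B(X)=\bigcup_n\B_n(X)$. A finite or infinite sequence is \emph{admissible} for $X$ if all its finite subwords lie in $\B(X)$. Subshifts may be empty, and $h(\emptyset)=-\infty$. An \emph{embedding} is a continuous injective equivariant map. Intervals of coordinates are intervals of integers, and we use $q_n$ for invariant sets that need not be closed.

A \emph{phase function} modulo $p$ on an invariant set is a continuous map $\theta$ to $\Zp$ with $\theta\circ\sigma=\theta+1$. A subshift has one exactly when it is $p$-periodic in the sense of \cite{MMTW}. We need the irreducible form of Theorem~\ref{krieger}.

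\begin{theorem}[{\cite[Proposition 3.7]{MMTW}}]\label{irr}
Let $X$ be an irreducible SFT of period $p$. If a subshift $Z$ has a phase function modulo $p$, $h(Z)<h(X)$, and $q_n(Z)\le q_n(X)$ for all $n$, then $Z$ embeds into $X$.
\end{theorem}

Recall also that proper subshifts of such an $X$ have smaller entropy, and that $h(Z)<h(X)$ implies $q_n(Z)\le q_n(X)$ for all large multiples $n$ of $p$.

A word $v\in\B(Y)$ is \emph{synchronizing} if $uv,vw\in\B(Y)$ implies $uvw\in\B(Y)$. The subshift $\partial Y$ of points containing no such word is Thomsen's \emph{derived shift} \cite{T1}. A finite irreducible subshift is a single orbit, for which the embedding problem is trivial. So from now on $Y$ is an infinite synchronized shift.

After passing to a higher block presentation, we fix a nonempty set $\Sigma\subseteq\A_Y$ of synchronizing symbols, which we call \emph{marks}. Any such choice is allowed. Splitting words at interior marks gives the \emph{gluing rule}: a sequence is admissible for $Y$ if and only if each of its finite subwords without an interior mark lies in $\B(Y)$. Put
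\begin{align*}
Y_0&=\{y\in Y: y\text{ contains no mark}\}\supseteq\partial Y,\\
X_L&=\{y\in Y:\text{every subword of $y$ of length $L$ contains a mark}\}.
\end{align*}
For $s,t\in\Sigma$, let $N(s,t,\ell)$ be the number of words $w_0\cdots w_\ell\in\B(Y)$ with $w_0=s$ and $w_\ell=t$; it is $0$ for $\ell<0$. Let $N_L(s,t,\ell)$ count those in which every subword of length $L$ contains a mark. A \emph{link} from $s$ to $t$ of \emph{span} $\ell\ge1$ is a word counted by $N(s,t,\ell)$ that has no interior mark.

\begin{lemma}\label{basic}
There are integers $p,L_0\ge1$ and a map $\theta:\Sigma\to\Zp$ such that:
\begin{enumerate}
\item $\theta(t)-\theta(s)\equiv\ell$ whenever $N(s,t,\ell)>0$;
\item for $L\ge L_0$, $X_L$ is an irreducible $L$-step SFT of period $p$ and positive entropy, whose language contains all words counted by $N_L$;
\item for $L\ge L_0$, $\frac1\ell\log N_L(s,t,\ell)\to h(X_L)$ as $\ell\to\infty$ with $\ell\equiv\theta(t)-\theta(s)$.
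\end{enumerate}
\end{lemma}

\begin{proof}
Form the graph with vertex set $\Sigma$ whose edges are the links, with lengths equal to their spans. By the gluing rule, its walks correspond to the words of $Y$ that begin and end with marks. It is strongly connected because $Y$ is irreducible, and it is not a single cycle because $Y$ is infinite. Let $p$ be the greatest common divisor of the lengths of closed walks, and let $\theta(t)$ be the length modulo $p$ of any walk from a base vertex to $t$. This gives (1).

For large $L$, the links of span at most $L$ form a finite strongly connected graph with the same $p$, again not a single cycle. Subdividing its edges gives an edge shift conjugate to $X_L$, in which $N_L(s,t,\ell)$ counts the paths of length $\ell$ from $s$ to $t$. Two points of $X_L$ that agree on $L$ consecutive coordinates share a mark there and can be spliced, so $X_L$ is $L$-step. This gives (2), and (3) follows from the Perron--Frobenius theorem.
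\end{proof}

For $y\in Y\setminus Y_0$ set $\theta(y)=\theta(y_i)-i$, where $y_i$ is any mark. This is a phase function on $Y\setminus Y_0$. All phase functions below are taken modulo this $p$. The next lemma is essentially known (compare \cite{T2}), and we include a proof.

\begin{lemma}\label{entropy}
If $h(Y_0)<h(Y)$, then $h(X_L)\to h(Y)$, and every proper subshift of $Y$ has entropy less than $h(Y)$.
\end{lemma}

\begin{proof}
Fix $k$. By compactness, all subwords of length $k$ of a mark-free word of $Y$ occur in $Y_0$, apart from boundedly many near its ends. Hence the number of mark-free words grows at exponential rate at most $h(Y_0)$. For $0<\xi<e^{-h(Y_0)}$, let $F(\xi)_{st}$ be the sum of $\xi^{\text{span}}$ over the links from $s$ to $t$. The matrix $F(\xi)$ is finite, irreducible and continuous in $\xi$.

Every word of $Y$ is either mark-free or a walk with a mark-free prefix and suffix. So $\sum_n|\B_n(Y)|\xi^n$ converges if and only if $F(\xi)$ has spectral radius less than $1$. The spectral radius therefore equals $1$ at $\xi_0=e^{-h(Y)}$ and exceeds $1$ for $\xi>\xi_0$. For such $\xi$ it still exceeds $1$ if we keep only the links of span at most $L$, for large $L$. Thus $h(X_L)\ge-\log\xi$, which proves the first assertion.

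Let $Y'\subsetneq Y$ be a subshift. Pass to a higher block presentation whose marks are the blocks beginning with an old mark. This does not change $Y_0$, and for long enough blocks some mark does not occur in $Y'$. Setting its row and column of $F$ to zero makes the spectral radius less than $1$ at $\xi_0$, hence also at some $\xi>\xi_0$. Then $\sum_n|\B_n(Y')|\xi^n<\infty$, so $h(Y')<h(Y)$.
\end{proof}

\section{An embedding theorem for synchronized shifts}\label{sec:main}

We begin with the partial codes that take the place of blowups. Adjoin the elements of $\Zp$ to $\A_Y$ as new symbols, called \emph{blanks}, and put $\theta(j)=j$ for a blank $j$. A \emph{gap} of a bi-infinite sequence over the enlarged alphabet is a maximal nonempty interval carrying symbols of $\A_Y\setminus\Sigma$. A \emph{bridge} is a maximal nonempty interval that meets no gap. Both may be infinite.

\begin{definition}
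A bi-infinite sequence $x$ is an \emph{$L$-skeleton} if:
\begin{enumerate}
\item every gap has length at least $L$;
\item the finite endpoints of bridges carry marks, and all other positions in bridges carry blanks;
\item every gap, together with the marks adjacent to it, is admissible for $Y$;
\item $\theta(x_i)-i$ has the same value at all positions $i$ outside the gaps.
\end{enumerate}
An \emph{$L$-sketch} of a subshift $Z$ is a sliding block code $g$ on $Z$ whose values are $L$-skeletons. We write $Z_g$ for the subshift of all $z$ such that $g(z)$ is entirely blank. A \emph{skeleton} or \emph{sketch} is an $L$-skeleton or $L$-sketch for some $L$.
\end{definition}

Note that $z\mapsto g(z)_0$ is a phase function on $Z_g$.

Let $y$ be a point of $Y$, or an $L'$-skeleton with $L'\le L$. Define an $L$-skeleton $\kappa_L(y)$ by keeping the gaps of length at least $L$ and the marks adjacent to them. At every other position $i$ write the blank $\theta(y_j)+i-j$, where $j$ is any position outside the gaps of $y$. Such a $j$ exists within distance $L$ of $i$, so $\kappa_L$ is a sliding block code.

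The following lemma provides spare capacity for recording what happens near the ends of a bridge. Let $W_k$ be the SFT of binary sequences in which distinct $1$'s are at distance at least $k$. The $W_k$ decrease, and $0<h(W_k)\to0$.

\begin{lemma}\label{spare}
Let $L\ge L_0$, and let $Z'$ be a subshift with a phase function $\theta'$. Suppose that $h(Z')<h(X_L)$ and $q_n(Z')\le q_n(X_L)$ for all $n$. Then for large $k$ there is an embedding $\psi:Z'\times W_k\to X_L$ with $\theta(\psi(z,w))=\theta'(z)$.
\end{lemma}

\begin{proof}
Choose $k_0$ with $h(Z'\times W_{k_0})<h(X_L)$. All periods in this product are multiples of $p$, so there is $n_1$ with $q_n(Z'\times W_{k_0})\le q_n(X_L)$ for all $n\ge n_1$. Let $k\ge\max(k_0,n_1)$. For $n<k$ the only point of period $n$ in $W_k$ is $0^\infty$, so $q_n(Z'\times W_k)=q_n(Z')$. Theorem~\ref{irr} now gives an embedding $\psi$.

The function $\theta\circ\psi-\theta'$ is continuous and invariant. On the clopen invariant set where it equals $j\in\{0,\dots,p-1\}$, replace $\psi$ by $\sigma^{-j}\circ\psi$. The image of each such set is unchanged, so the result is still an embedding.
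\end{proof}

\begin{theorem}\label{main}
Let $Y$ be an infinite synchronized shift. A subshift $Z$ embeds into $Y$ if and only if either
\begin{enumerate}
\item $Z$ is conjugate to $Y$, or
\item for some $L=2r+1\ge L_0$ there is an $L$-sketch $g$ of $Z$ such that:
\begin{enumerate}
\item $h(Z_g)<h(X_L)$, and $q_n(Z_g)\le q_n(X_L)$ for all $n$;
\item when $[-r,r]$ lies in a gap of $g(z)$, the word $g(z)_{[-r,r]}$ determines $z_0$;
\item when $[0,\ell]$ is a bridge of an $L$-skeleton $x$,
\[
\bigl|\{z_{[-r,\ell+r]}: z\in Z,\ g(z)_{[-L,\ell+L]}=x_{[-L,\ell+L]}\}\bigr|\le N_L(x_0,x_\ell,\ell).
\]
\end{enumerate}
\end{enumerate}
In case \textup{(2)} there is an embedding $\phi$ with $\kappa_L\circ\phi=g$.
\end{theorem}

If $Y$ is a one-step SFT and every symbol is a mark, then a sketch is just a phase function, (b) and (c) are empty, and we are back at Krieger's conditions.

\begin{proof}
\noindent{\bf (Necessity):} Let $\phi:Z\to Y$ be an embedding that is not onto. Take $L=2r+1\ge L_0$ so large that $\phi(z)_{[-r,r]}$ determines $z_0$ and some word of $X_L$ does not occur in $\phi(Z)$. Put $g=\kappa_L\circ\phi$. Then $\phi$ maps $Z_g$ onto a proper subshift of $X_L$, which gives (a). The sequences $g(z)$ and $\phi(z)$ agree wherever $g(z)$ is not blank, which gives (b). In (c), the word $z_{[-r,\ell+r]}$ is determined by $\phi(z)_{[-2r,\ell+2r]}$, hence by $x$ together with $\phi(z)_{[0,\ell]}$. The latter word is one of those counted by $N_L(x_0,x_\ell,\ell)$.

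\medskip
\noindent{\bf (Sufficiency):} We fill in the bridges of $x=g(z)$. If $Z_g$ is empty, then bridges have bounded length by compactness, and we call all of them short. Otherwise let $\psi:Z_g\times W_k\to X_L$ be given by Lemma~\ref{spare}, with $\theta'(z)=g(z)_0$. Choose $m\ge L$ such that $g$, $\psi$ and $\psi^{-1}$ have coding window $[-m,m]$, and let $\Psi$ be the block map of $\psi$. Choose $D$ with the following two properties.
\begin{enumerate}
\item[(D1)] If $g(z)$ is blank on $(-D,D)$, then $z_{[-2m,2m]}\in\B(Z_g)$.
\item[(D2)] Let $s\in\Sigma$ and $y\in X_L$. If $\theta(y)=\theta(s)+D$, then $svy_{[0,L)}\in\B(X_L)$ for some word $v$ of length $D-1$. If $\theta(y)=\theta(s)-D$, then $y_{(-L,0]}vs\in\B(X_L)$ for some such $v$.
\end{enumerate}
Both hold for all large $D$, the first by compactness and the second because $X_L$ is an irreducible SFT of period $p$. Since $h(W_k)>0$, there is an injection
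\[
\iota:\B_{r+D+m}(Z)\to\B_H(W_k)
\]
for some $H$. A bridge $[a,b]$, where $a$ or $b$ may be infinite, is \emph{long} if $b-a\ge2(D+m+H)+k$, and \emph{short} otherwise. We define $y=\phi(z)$ to equal $x$ on the gaps, and as follows on the bridges.

\emph{Short bridges.} For each of the finitely many possible words $x_{[a-L,b+L]}$, fix an injection from the set in (c) into the set of words counted by $N_L(x_a,x_b,b-a)$. Let $y_{[a,b]}$ be the image of $z_{[a-r,b+r]}$.

\emph{Long bridges.} Define a binary sequence $w$ as follows. If $a$ is finite, write $\iota(z_{[a-r,a+D+m)})$ on the $H$ positions starting at $a+D+m$. If $b$ is finite, write $\iota(z_{(b-D-m,b+r]})$ on the $H$ positions ending at $b-D-m$. Write $0$ elsewhere. The two words are at distance at least $k$, so $w\in W_k$. On $J=[a+D,b-D]$ put
\[
y_i=\Psi\bigl((z,w)_{[i-m,i+m]}\bigr).
\]
By (D1), for each $i\in J$ some $z'\in Z_g$ agrees with $z$ on $[i-2m,i+2m]$. So the definition makes sense, and
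\begin{equation}\label{local}
y=\psi(z',w)\ \text{ on }J\cap[i-m,i+m],\qquad \theta\bigl(\sigma^i\psi(z',w)\bigr)=g(z')_i=x_i.
\end{equation}
As $m\ge L$ and $X_L$ is $L$-step, $y_J$ is admissible for $X_L$. If $a$ is finite, then $x_{a+D}=\theta(x_a)+D$. By \eqref{local} and (D2), we may put $y_a=x_a$ and join this symbol to $y_J$ by a word that depends only on $x_a$ and $y_{[a+D,a+D+L)}$. Treat a finite $b$ symmetrically. Then $y_{[a,b]}$ is admissible for $X_L$.

These rules commute with the shift, and each $y_i$ depends on a bounded window of $z$. So $\phi$ is a sliding block code. Gaps and filled bridges meet at marks, so $y\in Y$ by the gluing rule. The fillings contain no gap of length $L$ or more, and they have the phase prescribed by $x$. Hence $\kappa_L(y)=x$.

It remains to recover $z$ from $y$. First, $y$ determines $x$, and so its bridges. For a short bridge $[a,b]$, inverting the injection gives $z_{[a-r,b+r]}$. For a long bridge, \eqref{local} and the block map of $\psi^{-1}$ give $(z_i,w_i)$ for all $i\in[a+D+m,b-D-m]$. Inverting $\iota$ then gives the rest of $z_{[a-r,b+r]}$. For every remaining $i$, the interval $[i-r,i+r]$ lies in a gap, and (b) gives $z_i$. Thus $\phi$ is injective.
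\end{proof}

When $Y_0$ does not carry the full entropy, it is enough to count points instead of words.

\begin{theorem}\label{gap}
Let $Y$ be an infinite synchronized shift with $h(Y_0)<h(Y)$. A subshift $Z$ embeds into $Y$ if and only if either
\begin{enumerate}
\item $Z$ is conjugate to $Y$, or
\item $h(Z)<h(Y)$ and there is a sketch $g$ of $Z$ such that, with $Z_0=g^{-1}(Y_0)$:
\begin{enumerate}
\item $g$ is injective on $Z_0$;
\item $q_n(Z\setminus Z_0)\le q_n(Y\setminus Y_0)$ for all $n$;
\item if $(-\infty,0)$ and $(\ell,\infty)$ are gaps of a skeleton $x$, then at most $N(x_0,x_\ell,\ell)$ points $z$ satisfy $g(z)=x$ on $(-\infty,0]\cup[\ell,\infty)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\bf (Necessity):} If $\phi$ is an embedding that is not onto, then $h(Z)<h(Y)$ by Lemma~\ref{entropy}. Take $g=\kappa_L\circ\phi$ for any $L$. Then $Z_0=\phi^{-1}(Y_0)$, and (a) and (b) follow. In (c), $\phi(z)$ agrees with $x$ on both rays, and at most $N(x_0,x_\ell,\ell)$ points of $Y$ do so.

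\medskip
\noindent{\bf (Sufficiency):} We check the three conditions of Theorem~\ref{main} for $g_L=\kappa_L\circ g$, when $L=2r+1$ is large. By Lemma~\ref{entropy}, fix $L_1\ge L_0$ with $h(X_{L_1})>h(Z)$.

The entropy inequality holds for $L\ge L_1$. Choose $n_1$ with $q_n(Z)\le q_n(X_{L_1})$ for all multiples $n\ge n_1$ of $p$. Since $Z_{g_L}$ has a phase function, this settles all periods $n\ge n_1$. For $n<n_1\le L$,
\[
q_n(Z_{g_L})\le q_n(Z\setminus Z_0)\le q_n(Y\setminus Y_0)=q_n(X_L).
\]

Next, there is $r_0$ such that $g(z)_{[-r_0,r_0]}$ determines $z_0$ whenever $[-r_0,r_0]$ lies in a gap of $g(z)$. Otherwise compactness would give two distinct points with the same image in $Y_0$, contrary to (a). The non-blank symbols of $g_L(z)$ are copied from $g(z)$, so the second condition holds for $r\ge r_0$.

For the third, let $[0,\ell]$ be a bridge of an $L$-skeleton $x$, and put $s=x_0$ and $t=x_\ell$. Then $\ell\equiv\theta(t)-\theta(s)$. By the choice of $r_0$, the words $z_{[-r,\ell+r]}$ to be counted are determined by $x$ and their restrictions to $[-r_0,\ell+r_0]$. By Lemma~\ref{basic}(3) there is $\ell_1$, independent of $L\ge L_1$, such that
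\[
|\B_{\ell+2r_0+1}(Z)|\le N_{L_1}(s,t,\ell)\le N_L(s,t,\ell)
\]
whenever $\ell\ge\ell_1$ and $\ell\equiv\theta(t)-\theta(s)$. So the condition can fail only for $\ell<\ell_1$. If it failed for infinitely many $L$, it would do so for one triple $(s,t,\ell)$. For each such $L\ge\ell_1$ we have $N_L(s,t,\ell)=N(s,t,\ell)$, so there would be $N(s,t,\ell)+1$ points of $Z$ that are pairwise different on $[-r_0,\ell+r_0]$. Their $g$-images agree on $[-L,0]\cup[\ell,\ell+L]$, with $s$ at $0$, $t$ at $\ell$, and gap symbols on the rest of this set. Letting $L\to\infty$ along a subsequence contradicts (c).
\end{proof}

\begin{remark}
The marks can be chosen with $h(Y_0)<h(Y)$ exactly when $h(\partial Y)<h(Y)$. Indeed, if the marks are all synchronizing words of length $m$, then $Y_0$ decreases to $\partial Y$ as $m\to\infty$, and the entropies converge. This covers irreducible sofic shifts. It also covers shifts with specification, whose unique measure of maximal entropy has full support \cite{Bo}. The hypothesis cannot be dropped from Theorem~\ref{gap}. If $h(\partial Y)=h(Y)$, then $\partial Y$ is a subshift of full entropy, and it is not conjugate to $Y$ because it has fewer periodic points. Theorem~\ref{main} applies in that case too.
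\end{remark}

\section{Targets with a finite derived shift}\label{sec:finite}

Let $Z_0$ be a finite subshift of a subshift $Z$. We say that $Z$ is in \emph{normal form} at $Z_0$ if $z\mapsto z_0$ is injective on $Z_0$ and every word of $Z$ made of symbols of $Z_0$ occurs in $Z_0$. A higher block recoding achieves this. The other symbols are then called the \emph{marks} of $Z$. A \emph{run} of $z$ is a maximal nonempty interval $(a,b)$ without marks, where $-\infty\le a<b\le\infty$. On it, $z$ agrees with a unique $\bar z\in Z_0$, and we say that the run \emph{follows} $\bar z$.

For $m\ge1$, the \emph{$m$-th refinement} replaces each mark $z_i$ by the block $z_{[i-m,i+m]}$ and leaves the other symbols alone. It is a conjugacy that preserves normal form. Afterwards, each mark can be followed by at most one symbol of $Z_0$, and preceded by at most one.

In this section $\partial Y$ is finite, and $Y_0$ is any finite subshift of $Y$ containing it. Put $Y$ in normal form at $Y_0$ and take the $m$-th refinement. By compactness, all marks are synchronizing when $m$ is large. We take them as $\Sigma$, which agrees with the earlier meaning of $Y_0$. Since $h(Y)>0$, Lemma~\ref{entropy} and Theorem~\ref{gap} apply.

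\begin{definition}
Let $Z$ be in normal form at $Z_0$, and let $\rho_0:Z_0\to Y_0$ be an embedding. A \emph{coloring} consists of continuous maps $s^\pm:Z\to\Sigma$ and $d^\pm:Z\to\ZZ$. For a long run $(a,b)$ of $z$ following $\bar z$, put
\[
a'=a+d^+(\sigma^az),\qquad b'=b+d^-(\sigma^bz).
\]
The \emph{image} of the run is the sequence on $[a',b']$ that has $s^+(\sigma^az)$ at $a'$, has $s^-(\sigma^bz)$ at $b'$, and agrees with $\rho_0(\bar z)$ in between. Infinite ends stay infinite. The coloring is \emph{admissible} if the images of all sufficiently long runs, including the infinite ones, are admissible for $Y$.

A point $z$ is \emph{connecting} if it has a first mark, at $i$ say, and a last mark, at $j$. The \emph{type} of its orbit is
\[
\bigl(s^-(\sigma^iz),\ s^+(\sigma^jz),\ j+d^+(\sigma^jz)-i-d^-(\sigma^iz)\bigr).
\]
\end{definition}

Let $E^+$ be the set of $z\in Z$ whose last mark is at $0$, and $E^-$ the set of those whose first mark is at $0$. By compactness, given $R$, every sufficiently long run $(a,b)$ of any $z$ has the following property. If $a$ is finite, then $\sigma^az$ agrees on $[-R,R]$ with a point of $E^+$, and likewise for $b$ and $E^-$.

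\begin{theorem}\label{finite}
Let $Y$ and $Y_0$ be as above. A subshift $Z$ embeds into $Y$ if and only if either
\begin{enumerate}
\item $Z$ is conjugate to $Y$, or
\item $h(Z)<h(Y)$ and there are a finite subshift $Z_0\subseteq Z$, an embedding $\rho_0:Z_0\to Y_0$ and, with $Z$ in any normal form at $Z_0$, a coloring such that:
\begin{enumerate}
\item the coloring is admissible;
\item $q_n(Z\setminus Z_0)\le q_n(Y\setminus Y_0)$ for all $n$;
\item for all $s,t\in\Sigma$ and $\ell\in\ZZ$, at most $N(s,t,\ell)$ connecting orbits have type $(s,t,\ell)$;
\item $Z\setminus Z_0$ has a phase function $\theta_Z$ with $\theta\circ s^\pm=\theta_Z+d^\pm$ on $E^\pm$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\bf (Necessity):} Let $\phi$ be an embedding that is not onto. Put $Z_0=\phi^{-1}(Y_0)$, $\rho_0=\phi|_{Z_0}$ and $\theta_Z=\theta\circ\phi$. Lemma~\ref{entropy} gives $h(Z)<h(Y)$, and (b) is clear. By compactness, $\phi$ has a coding window $[-R,R]$ such that $\phi(z)$ has a mark in $[-R,R]$ whenever $z_0$ is a mark. For such $z$, let $d^-(z)$ and $d^+(z)$ be the first and last positions of marks of $\phi(z)$ in $[-R,R]$, and let $s^-(z)$ and $s^+(z)$ be these marks. On the rest of $Z$ take the four maps constant. Then (d) holds.

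The image of a long run $(a,b)$ of $z$ is $\phi(z)_{[a',b']}$, which gives (a). A connecting orbit of type $(s,t,\ell)$ is sent to an orbit whose first mark $s$ and last mark $t$ are at distance $\ell$. These marks determine the two tails, so $Y$ has at most $N(s,t,\ell)$ such orbits. This gives (c).

\medskip
\noindent{\bf (Sufficiency):} Let $D$ bound $|d^+|$ and $|d^-|$. Call a run \emph{selected} if $b'-a'>L$, so that $b-a>L-2D$. For large $L$, the images of selected runs are admissible, and the identities in (d) hold at their finite ends.

Suppose that one selected run of $z$ ends at a mark in position $i$, and a later one begins after a mark in position $j\ge i$. Put $i'=i+d^-(\sigma^iz)$ and $j'=j+d^+(\sigma^jz)$. We claim that for large $L$ we have $i'\le j'$, and that $s^-(\sigma^iz)=s^+(\sigma^jz)$ if $i'=j'$. This is clear if $j-i>2D$. Otherwise, by compactness, $z$ agrees on the coordinates that determine these colors with a connecting point whose first and last marks are at $i$ and $j$. By (c), $N(s^-(\sigma^iz),s^+(\sigma^jz),j'-i')\ge1$, and the claim follows.

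We may therefore define $g(z)$ by writing the images of all selected runs, and the blank $\theta_Z(\sigma^iz)$ at every other position $i$. Blank positions are at bounded distance from marks of $z$, and $\theta_Z$ is uniformly continuous on the compact set where $z_0$ is a mark. So $g$ is a sliding block code, and it is an $L$-sketch by (a) and (d). We have $g^{-1}(Y_0)=Z_0$ and $g|_{Z_0}=\rho_0$. The points counted in Theorem~\ref{gap}(c) lie in distinct connecting orbits of type $(x_0,x_\ell,\ell)$. So Theorem~\ref{gap} gives an embedding.
\end{proof}

The next proposition explains why connecting orbits play no role in \cite{MMW}. Given a coloring $c$, let $c_Q$ be the coloring obtained by replacing $d^+$ with $d^++Q$ and $d^-$ with $d^--Q$. It shortens the image of each long finite run by $2Q$.

\begin{proposition}\label{shorten}
Suppose that $h(Z)<h(Y)$ and that $c$ satisfies condition \textup{(d)} of Theorem~\ref{finite}.
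\begin{enumerate}
\item For all large multiples $Q$ of $p$, the coloring $c_Q$ satisfies \textup{(c)} and \textup{(d)}.
\item If $c$ is admissible and $Y$ or $Z$ is sofic, then $c_Q$ is admissible for arbitrarily large multiples $Q$ of $p$.
\end{enumerate}
In particular, \textup{(c)} may be deleted from Theorem~\ref{finite} when $Y$ or $Z$ is sofic.
\end{proposition}

\begin{proof}
(1) Condition (d) is unchanged. At most $|\B_{n+3}(Z)|$ connecting orbits have their first and last marks at distance $n$. If such an orbit has $c_Q$-type $(s,t,\ell)$, then $\ell\ge n+2Q-2D$, where $D$ bounds $|d^\pm|$. Also $\ell\equiv\theta(t)-\theta(s)$ by (d). By Lemmas \ref{basic} and \ref{entropy}, there is $\ell_1\ge0$ such that $\sum_{n\le\ell}|\B_{n+3}(Z)|\le N(s,t,\ell)$ for all $\ell\ge\ell_1$ in this residue class. So (c) holds once $2Q-2D\ge\ell_1$.

(2) The language of a sofic shift has a finite syntactic monoid. Hence there is $Q_0$ such that, inside any sufficiently long run of that shift, one may delete $Q_0$ consecutive symbols without affecting admissibility. Let $Q$ be a multiple of $Q_0$, of $p$, and of all periods in $Y_0$. On passing from $c$ to $c_Q$, the image of an infinite run is only translated, and the image of a long finite run loses $2Q$ interior symbols. If $Y$ is sofic, the shorter word is still admissible. If $Z$ is sofic, delete $2Q$ symbols from the middle of the run itself. This gives a long run in $Z$ with the same colors at its ends, and its $c$-image is the shorter word.
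\end{proof}

\begin{remark}
Let $Y$ be near Markov, and let $Y_0$ be the set of points with several preimages in the minimal cover. Then $Y_0\supseteq\partial Y$. After enough refinement, a mark next to a long run determines a lift of the run to the cover, and a long run between two marks is admissible exactly when the two lifts agree. Admissibility of a coloring thus becomes the congruence condition that characterizes blowups in \cite[Proposition 8]{MMW}. With (c) deleted, Theorem~\ref{finite} is \cite[Theorem 7]{MMW} expressed through that characterization.
\end{remark}

\begin{proof}[{\bf Proof of Proposition~\ref{sgap}}]
Take $\Sigma=\{1\}$ and $Y_0=\{0^\infty\}$. No refinement is needed, $p=1$, and $N(1,1,\ell)=N_S(\ell)$. In Theorem~\ref{finite}, the choice $Z_0=\emptyset$ gives case (2). The only other possibility is $Z_0=\{e^\infty\}$, and then $Z$ is already in normal form. Images of infinite runs are always admissible, so (a) and (c) become (i) and (ii). This gives case (3).

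If $Y$ is sofic, then (ii) may be deleted by Proposition~\ref{shorten}. Suppose that $Y$ is not sofic, so that $S$ is not eventually periodic. Let $Z$ be the disjoint union of $q_1(Y)$ copies of $Z_{S,m}$, with $m\ge1$. These subshifts decrease with $m$ and their entropies tend to $0$. They have $q_1(Y)$ fixed points and no other points of period at most $m$. So for large $m$, case (3) without (ii) holds with $d^\pm=0$.

An embedding would send the fixed point of some copy to $0^\infty$. As in the introduction, we would obtain $\ell_1,\ell_2\ge0$ satisfying \eqref{translate}, and one of them, say $\ell$, would be positive by injectivity. But then $S$ contains either finitely many or all but finitely many nonnegative members of each residue class modulo $\ell$. So $S$ is eventually periodic, a contradiction.
\end{proof}

\section{Embedding into pseudo-Anosov homeomorphisms}\label{sec:pA}

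Let $f$ be a pseudo-Anosov homeomorphism of a closed connected surface $M$, with stretch factor $\lambda>1$ and finite singular set $M_0$. A \emph{prong} is a half-leaf issuing from a singular point. Let $P^+$ and $P^-$ be the finite sets of stable and unstable prongs. We use the following standard facts; see \cite[Expos\'es 9 and 10]{FLP}.

\begin{enumerate}
\item[(P1)] $M$ has a metric, Euclidean off $M_0$, in which the two foliations are orthogonal and $f$ multiplies unstable lengths by $\lambda$ and stable lengths by $\lambda^{-1}$. For small $\eta$, a singular point with $k\ge3$ stable prongs has a neighborhood made of $2k$ squares $[0,\eta]^2$, called \emph{quadrants}. Each is bounded by the \emph{initial segments} of a stable and an unstable prong, which are said to be \emph{adjacent}. The map $f$ permutes prongs and quadrants, and it is given by $(\xi,\zeta)\mapsto(\lambda\xi,\zeta/\lambda)$ for $\xi\le\eta/\lambda$.
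\item[(P2)] $f$ is expansive, and its local stable and unstable sets lie in finite unions of arcs of the corresponding leaves. Every prong is dense. The forward images of an unstable arc have dense union, as do the backward images of a stable arc.
\item[(P3)] There is a finite-to-one factor map $\pi:X\to M$ from a mixing SFT $X$ of entropy $\log\lambda$.
\end{enumerate}

\begin{lemma}\label{proper}
Every proper closed invariant set $C\subset M$ is conjugate to a subshift, has entropy less than $\log\lambda$, and lies in a mixing proper closed invariant set.
\end{lemma}

\begin{proof}
The subshift $\pi^{-1}(C)$ is proper in $X$, which gives the entropy bound. An expansive system of positive dimension contains a nondegenerate continuum whose diameter tends to $0$ under forward or backward iteration \cite{Ma,Ka}. By (P2), such a continuum contains a stable or unstable arc, which would force $C=M$. So $C$ is zero-dimensional and expansive, hence conjugate to a subshift.

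We may assume that $C$ is nonempty. Present $X$ as an edge shift in which any two vertices are joined by a path of length $\tau$. Consider the points of $X$ in which words of $\pi^{-1}(C)$ of length at least $n$ alternate with arbitrary words of length $\tau$. Their closure $X'$ is a mixing subshift containing $\pi^{-1}(C)$. Take a word $u$ of $X$ that does not occur in $\pi^{-1}(C)$, and a word $v$ of $X$ with $\tau+1$ disjoint occurrences of $u$. If $n\ge|v|$, then $v\notin\B(X')$. So $\pi(X')$ has entropy less than $\log\lambda$, and it is the required set.
\end{proof}

The next lemma adapts Anosov's method of enlarging a zero-dimensional hyperbolic set to a locally maximal one \cite{An}.

\begin{lemma}\label{splice}
Let $\Lambda\supseteq M_0$ be an infinite mixing proper closed invariant set. Then $\Lambda$ lies in a closed invariant set that is conjugate to a synchronized shift $Y$ as in Section~\ref{sec:finite}, with $Y_0=M_0$ and $p=1$.
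\end{lemma}

\begin{proof}
Let $\epsilon_0$ be an expansivity constant. Present $\Lambda$ as a subshift in normal form at $M_0$ whose one-symbol cylinders have diameter less than $\epsilon_0/2$. Choose $\epsilon<\epsilon_0/4$ less than half the distance between any two of these cylinders. The union $K$ of the cylinders of marks is compact and misses $M_0$. Choose $\delta>0$ so that $\delta'=\delta/(1-\lambda^{-1})$ satisfies $2\delta'<\epsilon$, and so that the $4\delta'$-balls centered in $K$ are Euclidean discs.

Suppose that a sequence $(x_i)$ satisfies $x_i=f(x_{i-1})$ except at \emph{jumps}, where $x_i\in K$ and $d(x_i,f(x_{i-1}))<\delta$. We claim that some orbit stays within $\epsilon$ of it. By compactness it suffices to treat finitely many jumps. Start with the orbit that equals $(x_i)$ before the first jump, and correct it at the jumps in turn. Suppose that just before a jump at time $j$ the orbit is joined to $x_{j-1}$ by a stable arc of length at most $\delta'$. Slide its point at time $j$ along an unstable arc of length at most $\delta$ onto the local stable leaf of $x_j$. Its stable distance to $x_j$ is then at most $\delta'/\lambda+\delta=\delta'$, and this distance decreases until the next jump. The correction moves the point at time $i<j$ by at most $\delta\lambda^{i-j}$. So the final orbit is within $2\delta'$ of $(x_i)$, as claimed.

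Choose $m$ so that points of $\Lambda$ agreeing on $[-m,m]$ are at distance less than $\delta$, and pass to the $m$-th refinement. Let $Y\supseteq\Lambda$ consist of the sequences whose finite subwords without interior marks all occur in $\Lambda$. Then $Y$ is in normal form at $M_0$, its marks are synchronizing, and it has the same words of length two as $\Lambda$. Since $\Lambda$ is infinite and mixing, every word of $Y$ extends to one that begins and ends with marks, and any two marks are joined by words of all large lengths. So $Y$ is irreducible and $p=1$.

Let $y\in Y$, and let $\bar y$ be the corresponding sequence of unrefined symbols. Cut $\ZZ$ at the marks of $y$. On each resulting closed interval $[a,b]$, finite or infinite, $y$ agrees with some $z\in\Lambda$; put $x_i=f^i(z)$ for $a\le i<b$. The points chosen on the two sides of a mark at $b$ have the same unrefined symbols on $[b-m,b+m]$. It follows that $(x_i)$ is a sequence as in the claim, and that every mark $y_i$ equals the block $\bar y_{[i-m,i+m]}$.

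So there is a point $\chi(y)\in M$ such that $f^i(\chi(y))$ is within $\epsilon$ of the cylinder of $\bar y_i$ for all $i$. By expansiveness this property determines $\chi(y)$. Hence $\chi$ is equivariant and has closed graph, so it is continuous, and it is the identity on $\Lambda$. By the choice of $\epsilon$, the point $\chi(y)$ determines $\bar y$, and hence $y$. Thus $\chi$ is an embedding.
\end{proof}

By Lemma~\ref{proper}, a compact system that embeds into $(M,f)$ is conjugate either to $(M,f)$ or to a subshift. So the following theorem describes all of them.

\begin{theorem}\label{pA}
A subshift $Z$ embeds into $(M,f)$ if and only if $h(Z)<\log\lambda$ and there are a finite subshift $Z_0\subseteq Z$ and an embedding $\rho_0:Z_0\to M_0$ such that:
\begin{enumerate}
\item[(a)] $q_n(Z\setminus Z_0)\le q_n(M\setminus M_0)$ for all $n$;
\item[(b)] with $Z$ in normal form at $Z_0$, there are continuous maps $c^\pm:Z\to P^\pm$ with the following property. For every sufficiently long run $(a,b)$ of any $z$, following $\bar z$, the prongs $f^{-a}c^+(\sigma^az)$ (if $a$ is finite) and $f^{-b}c^-(\sigma^bz)$ (if $b$ is finite) issue from $\rho_0(\bar z)$, and they are adjacent if both are defined.
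\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\bf (Necessity):} Given an embedding $\phi$, put $Z_0=\phi^{-1}(M_0)$ and $\rho_0=\phi|_{Z_0}$. The entropy bound comes from Lemma~\ref{proper}, and (a) is clear. Choose $R$ such that, whenever $z$ agrees with $\bar z\in Z_0$ on $(-R,R)$, the point $\phi(z)$ lies in the part $[0,\eta/\lambda]^2$ of a quadrant at $\rho_0(\bar z)$.

For $\alpha\in P^+$ and $\gamma>0$, consider the closed set of all $z$ such that $z_0$ is a mark and $f^R\phi(z)$ is at distance at most $\gamma$ from the initial segment of $f^R\alpha$. The points $f^R\phi(z)$ with $z_0$ a mark form a compact set missing $M_0$. So for small $\gamma$ these closed sets are pairwise disjoint, and there is a continuous $c^+$ equal to $\alpha$ on the set belonging to $\alpha$. Define $c^-$ symmetrically, using $f^{-R}$.

Let $(a,b)$ be a long run of $z$ following $\bar z$. By (P1), there are adjacent prongs $\alpha\in P^+$ and $\beta\in P^-$ at $\rho_0(\bar z)$ such that $f^i\phi(z)$ lies in the quadrant between $f^i\alpha$ and $f^i\beta$ for $a+R\le i\le b-R$. If $a$ is finite, then $f^{a+R}\phi(z)$ is within $\eta\lambda^{-(b-a-2R)}\le\gamma$ of the initial segment of $f^{a+R}\alpha$. So $c^+(\sigma^az)=f^a\alpha$. Likewise $c^-(\sigma^bz)=f^b\beta$ if $b$ is finite. This proves (b).

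\medskip
\noindent{\bf (Sufficiency):} By (P2), the initial segment of each $\alpha\in P^+$ contains a nonsingular point $u_\alpha$ lying on an unstable prong. Similarly, the initial segment of each $\beta\in P^-$ contains a nonsingular point $v_\beta$ lying on a stable prong. These points are asymptotic to $M_0$ in both directions, so their orbits together with $M_0$ form a compact set $C_0$. Write $|u_\alpha|$ and $|v_\beta|$ for their distances to the corresponding singular points.

If $n\ge1$ and $f^n\alpha$ is adjacent to $\beta$, let $w=w(\alpha,\beta,n)$ be the point $(\lambda^{-n}|v_\beta|,|u_\alpha|)$ of the quadrant between $\alpha$ and $f^{-n}\beta$. By (P1),
\begin{equation}\label{pass}
d(f^iw,f^iu_\alpha)\le\eta\lambda^{i-n}\ \ (i\le n),\qquad d(f^iw,f^{i-n}v_\beta)\le\eta\lambda^{-i}\ \ (i\ge0).
\end{equation}
The orbit of $w$ accumulates only on $M_0$ and lies within $\eta\lambda^{-n/2}$ of $C_0$. So the union $C$ of $C_0$ with all these orbits is compact and countable.

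Choose a mixing SFT $X''\subsetneq X$ with $h(X'')>\max(h(Z),0)$. By (P3) and Lemma~\ref{proper}, $\pi(X'')$ is a proper subset of $M$ and is a mixing sofic shift of entropy $h(X'')$. So there is $n_1$ with $q_n(Z)\le q_n(\pi(X'')\setminus M_0)$ for $n\ge n_1$. Adjoin to $\pi(X'')$ the set $C$ and the finitely many points of period less than $n_1$. The result is closed and invariant, and it is proper because only countably many points were added. By Lemmas \ref{proper} and \ref{splice}, it lies in a synchronized shift $Y\subset M$ with $Y_0=M_0$ and $p=1$. By construction and (a), we have $h(Z)<h(Y)$, and condition (b) of Theorem~\ref{finite} holds.

As a point of $Y$, $u_\alpha$ has a last mark $s_\alpha$, at a position $e_\alpha$, and $v_\beta$ has a first mark $s_\beta$, at a position $e_\beta$. By \eqref{pass}, for large $n$ the point $w(\alpha,\beta,n)$ has $s_\alpha$ at $e_\alpha$ and $s_\beta$ at $n+e_\beta$. Between them lies a single run, which follows the singular point of $\alpha$.

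Define a coloring $c$ by $s^\pm(z)=s_{c^\pm(z)}$ and $d^\pm(z)=e_{c^\pm(z)}$. Let $Q>0$ be such that $f^Q$ fixes all prongs. For a long finite run $(a,b)$ of $z$, put $\alpha=c^+(\sigma^az)$, $\beta=c^-(\sigma^bz)$ and $n=b-a-2Q$. By (b), $f^n\alpha$ is adjacent to $\beta$, and the $c_Q$-image of the run is a subword of $\sigma^{-a-Q}w(\alpha,\beta,n)$. The images of infinite runs occur in shifts of the points $u_\alpha$ or $v_\beta$, or lie in $Y_0$. So $c_Q$ is admissible for all such $Q$. By Proposition~\ref{shorten}(1) and Theorem~\ref{finite}, $Z$ embeds into $Y$.
\end{proof}

Suppose that $M$ is oriented and $f$ preserves the orientation. Let $M_1$ be the set of singular points whose prongs are rotated nontrivially by the first return map.

\begin{corollary}
A subshift $Z$ embeds into $(M,f)$ if $h(Z)<\log\lambda$ and $q_n(Z)\le q_n(M\setminus M_1)$ for all $n$. When $Z$ is an infinite irreducible SFT, these conditions are also necessary.
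\end{corollary}

\begin{proof}
Under the stated conditions we can choose $Z_0$ and $\rho_0:Z_0\to M_0\setminus M_1$ satisfying (a). Choose equivariantly a pair of adjacent prongs $\alpha(x),\beta(x)$ at each $x\in M_0\setminus M_1$. For $\bar z\in Z_0$, put $c^+(z)=\alpha(\rho_0(\bar z))$ when $z_1=\bar z_1$, and $c^-(z)=\beta(\rho_0(\bar z))$ when $z_{-1}=\bar z_{-1}$. Take $c^\pm$ constant elsewhere. Then (b) holds.

Conversely, let $Z$ be an infinite irreducible SFT satisfying (a) and (b), and let $\bar z\in Z_0$ have least period $n$. There are long finite runs following $\bar z$, and they can be lengthened by any multiple of $n$ without changing the colors at their ends. By (b), a whole $f^n$-orbit of stable prongs at $\rho_0(\bar z)$ is adjacent to a single unstable prong. Since there are at least three stable prongs at this point, the rotation is trivial. So $\rho_0(Z_0)$ misses $M_1$, and (a) gives the inequalities.
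\end{proof}

\section{Decidability of the conditions in Theorem~\ref{finite}}\label{sec:decide}

Let $Y$ be as in Section~\ref{sec:finite}. Call $Y$ \emph{effective} if $\B(Y)$ is decidable and one can decide, given $s,t\in\Sigma$ and a residue class, whether there is a link from $s$ to $t$ of every sufficiently large span in that class. Sofic shifts with finite derived shift are effective. So are the gap shifts of the primes, the squares and the non-squares.

\begin{theorem}\label{decide}
Let $Y$ be effective. There is an algorithm that, given an irreducible sofic shift $Z$ with $h(Z)<h(Y)$, decides whether $Z$ embeds into $Y$. If $p=1$, in particular if $Y$ is mixing, then $Z$ need not be irreducible.
\end{theorem}

\begin{proof}
The algorithm may use a finite amount of data about $Y$: the set $Y_0$, the values $p$, $\theta$ and $L_0$, and the list of infinite runs that can adjoin each mark. By Proposition~\ref{shorten}, we must decide whether conditions (a), (b) and (d) of Theorem~\ref{finite} can be met. There are finitely many pairs $(Z_0,\rho_0)$, and they can be listed. Fix one and put $Z$ in normal form at $Z_0$. We may assume that $Z\ne Z_0$.

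\emph{Phase functions.} If $p=1$ there is only one. Otherwise let $G$ be an irreducible presentation of $Z$, and regard a phase function $\theta_Z$ as a function of paths in $G$. Take two paths with the same edge at time $0$, each labeled by infinitely many marks in both directions, and splice the past of the first to the future of the second. On the set where $z_0$ is a mark, $\theta_Z$ depends on a bounded window. Evaluating it at distant marks shows that all three paths have the same phase. Such paths are dense, so wherever $z_0$ is a mark, $\theta_Z$ depends only on the edge at time $0$.

Conversely, a function from the edges labeled by marks to $\Zp$ defines a phase function if and only if two conditions hold. Its increment along each path between such edges must equal the elapsed time, and it must agree at time $0$ on bi-infinite paths with equal labels. These are finite checks in $G\times\Zp$ and in the graph of equally labeled pairs of edges. So we can list all phase functions, and find by search a window $[-R_0,R_0]$, with $R_0\ge1$, that determines each of them at marks. If there are none, discard $(Z_0,\rho_0)$. Otherwise treat each $\theta_Z$ in turn.

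\emph{Condition \textup{(b)}.} All periods in $Z\setminus Z_0$ are now multiples of $p$. The SFTs $X_L$ are computable, and by Lemma~\ref{entropy} a search finds $L\ge L_0$ with $h(X_L)>h(Z)$. The eigenvalue estimates in the proof of \cite[Theorem 26]{MMW} give a computable $n_1$ such that $q_n(Z)\le q_n(X_L)$ for all multiples $n\ge n_1$ of $p$. For $n<n_1$ we have $q_n(Y\setminus Y_0)=q_n(X_{n_1})$, and we compare directly.

\emph{Conditions \textup{(a)} and \textup{(d)}.} A coloring with window $[-R,R]$, where $R\ge R_0$, satisfies these conditions if and only if the following hold.
\begin{enumerate}
\item[(C1)] For $z\in E^\pm$, the identity in (d) holds, and the infinite run on the corresponding side of $0$ has admissible image.
\item[(C2)] Let $z\in E^+$ and $z'\in E^-$. For all large $n$ such that $z_{n-1}=z'_{-1}$ and $z_{[-R,n)}z'_{[0,R]}\in\B(Z)$, there is a link from $s^+(z)$ to $s^-(z')$ of span $n+d^-(z')-d^+(z)$.
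\end{enumerate}
Let $\mu$ be the morphism onto the finite syntactic monoid of $\B(Z)$. Define the \emph{class} of $z\in E^+$ to be $(\mu(z_{[-R,0]}),z_1,\theta_Z(z))$, and that of $z\in E^-$ to be $(\mu(z_{[0,R]}),z_{-1},\theta_Z(z))$. Let $\mathcal C_R^\pm$ be the sets of classes that occur.

Compute a multiple $Q$ of $p$ and of all periods in $Y_0$ such that $\mu(\bar z_{[1,n+Q]})=\mu(\bar z_{[1,n]})$ for all $\bar z\in Z_0$ and all large $n$. The set of $n$ in (C2) is eventually a union of residue classes modulo $Q$, computable from the classes of $z$ and $z'$. So the constraints (C1) and (C2) depend only on classes, and they involve $d^\pm$ only modulo $Q$. If they have a solution, then copying the values from one representative of each class gives a solution that is constant on classes. This leaves finitely many candidates, and each can be tested because $Y$ is effective. The outcome depends on $R$ only through the pair $(\mathcal C_R^+,\mathcal C_R^-)$.

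Finally, $\mathcal C_{R+1}^+$ is determined by $\mathcal C_R^+$. It consists of the triples $(\mu(a)\nu,e,j)$, with $a\in\A_Z$ and $(\nu,e,j)\in\mathcal C_R^+$, such that words of value $\mu(a)\nu$ can be followed in $Z$ by the infinite run beginning with $e$. The same holds for $\mathcal C^-_{R+1}$, by symmetry. So we test $R=R_0,R_0+1,\dots$ and stop at the first repetition of the pair $(\mathcal C_R^+,\mathcal C_R^-)$. Every coloring has some window, so this decides whether (a) and (d) can be met.
\end{proof}

\end{document}
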